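\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{spotlight}
{\begin{quote}\itshape\textbf{Intuition spotlight:}}{\end{quote}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SW}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hub}{\mathrm{hub}}

\title{Online Matching: Keep to the Timetable!}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{min-cost perfect matching with delays (MPMD)}, requests appear over
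time in a known $n$-point metric space and must be paired up, at a cost equal
to the distances within the pairs plus the waiting times.
Emek, Kutten, and Wattenhofer proved that this problem has a randomized
$O(\log^2 n+\log\Delta)$-competitive algorithm, $\Delta$ being the aspect
ratio, and Azar, Chiplunkar, and Kaplan improved the bound to $O(\log n)$.
This paper gives a short, self-contained proof of the $O(\log n)$ bound, and
hence of the original theorem.
Every request is represented by a token that moves according to a timetable
fixed in advance, and requests are matched when their tokens meet.
Since no token influences the route of another, a parity argument reduces the
whole analysis to inputs with two requests.
\end{abstract}

\section{Introduction}

Picture a chess festival held in many halls, where players turn up all day
looking for an opponent.
The organizers would like to keep both the waiting and the traveling short.
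They could watch the halls and decide, case by case, whether a player has
waited long enough to justify a trip.
Or they could run shuttles on a fixed timetable, frequent ones on short routes
and rare ones on long routes, and tell everybody to keep riding until they run
into another free player.
The second policy pays no attention to demand.
We show that it achieves the best competitive ratio known in terms of the
number of halls, and that its inattention is what makes it easy to analyze.

\paragraph{Model.}
We use the model of Emek, Kutten, and Wattenhofer~\cite{EKW}.
A metric space $\M=(V,\delta)$ with $n\ge2$ points is given in advance.
The online input is a finite set $R$ of \emph{requests}, with $|R|$ even.
Request $\rho$ is revealed at its \emph{arrival time} $t(\rho)\ge0$ and has a
\emph{location} $\ell(\rho)\in V$.
At any time $t$, the algorithm may irrevocably match two unmatched requests
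$\rho,\rho'$ that have arrived, paying the \emph{space cost}
$\delta(\ell(\rho),\ell(\rho'))$ and the \emph{time cost}
$(t-t(\rho))+(t-t(\rho'))$.
All requests must be matched eventually.
The two totals for an algorithm $\A$ are denoted by $\cost^s_{\A}(R,\M)$ and
$\cost^t_{\A}(R)$, and their sum by $\cost_{\A}(R,\M)$.
A randomized online algorithm $\A$ is \emph{$c$-competitive} if
$\E[\cost_{\A}(R,\M)]\le c\cdot\cost_{\A^*}(R,\M)+\beta(\M)$
for every offline algorithm $\A^*$ and every $R$ chosen without seeing the
coins of $\A$.

\paragraph{Related work.}
The main theorem of~\cite{EKW} is that MPMD admits a randomized
$O(\log^2n+\log\Delta)$-competitive algorithm, where $\Delta$ is the ratio of
the largest to the smallest positive distance.
Their \emph{stilt-walker} algorithm embeds $\M$ in a random tree~\cite{FRT}
and runs exponential timers at its vertices; the analysis goes through
alternating Poisson processes.

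The closest work to ours is that of Azar, Chiplunkar, and Kaplan~\cite{ACK},
who obtained the ratio $O(\log n)$ with a much simpler proof.
They reduce the height of the tree using~\cite{BBMN} and keep a counter on each
edge, which determines when the edge is bought.
Waiting requests are charged to growing counters by a two-to-one map, and each
counter is charged to the offline solution by splitting time into phases in
which the online and offline parities agree or disagree.
Ashlagi et al.~\cite{Ashlagi} adapted the stilt-walker to the bipartite
problem, with a simplified analysis that also gives $O(\log n)$, and proved a
lower bound of $\Omega(\log n/\log\log n)$ for MPMD.

Another line of work gives deterministic algorithms that use no
embedding~\cite{BKS,AJ,DW}.
It has recently reached the ratio $O(\log|R|)$, by Ahmadian et
al.~\cite{Ahmadian} and by Kuo~\cite{Kuo}.
These bounds do not imply the theorem of~\cite{EKW}, since $|R|$ is unbounded
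for a fixed $\M$.

\paragraph{Discussion and results.}
We present an algorithm (Sec.~\ref{sec:alg}) and prove (Sec.~\ref{sec:analysis})
that it is $48H_n$-competitive with $\beta=0$, where
$H_n=\sum_{k=1}^n1/k=O(\log n)$.
The order of this ratio is due to~\cite{ACK}; our contribution is the proof.
In the algorithms of~\cite{EKW,ACK,Ashlagi}, the pending requests jointly
determine which timers or counters run, so the analysis has to follow the
online and offline configurations side by side.
Here the timetable does not depend on the input.
As a result, the cost on $R$ is at most a sum of two-request costs, one for
each pair of the offline matching (Lem.~\ref{lem:reduce}), and a two-request
cost can be estimated directly (Lem.~\ref{lem:two}).
There are no counters, phases, or potentials.
The one outside tool is the embedding of~\cite{FRT}, which those three papers
also use; its proof is reproduced in Apx.~\ref{apx:frt}.

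Our algorithm also satisfies the finer bound for trees stated
in~\cite[Thm.~4.1]{EKW}.
For readers who want that bound for the stilt-walker itself,
Apx.~\ref{apx:stilt} has a short proof, on which nothing else depends.

The ingredients are familiar, although we do not know of an earlier use of
this combination for MPMD.
Offline MPMD is a matching problem in space-time~\cite{ACK,AJ}, and our
algorithm can be viewed as matching bottom-up in a random tree over space-time,
as is done offline to estimate the earth mover's distance~\cite{Charikar,IT}.
Randomly shifted batching, at a single scale, is used in~\cite{PSST}, and
nested power-of-two periods are classical in inventory theory~\cite{Roundy}.
Requests are promoted up a tree, by an input-dependent rule, in~\cite{AGLSU},
and waiting is charged to individual offline pairs in~\cite{Kuo}.
Our parity argument is the usual link between annihilating and coalescing
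walks~\cite{Griffeath}.
Our hubs follow the heavy-child rule~\cite{ST} and do the job that the height
reduction of~\cite{BBMN} does in~\cite{ACK}.

\section{Preliminaries}\label{sec:prelim}

We write $\lg$ for $\log_2$.
After multiplying all distances and times by a common factor, we may assume
that every positive distance in $\M$ exceeds $1$.

\paragraph{Probabilistic embedding in hierarchies.}
A \emph{hierarchy} $\T$ of $\M$ is a sequence $P_0,\dots,P_L$ of partitions of
$V$, each refining the next, such that $P_L=\{V\}$ and every part of $P_i$ has
diameter at most $2^i$.
In particular, $P_0$ consists of singletons.
The parts of $P_i$ are the \emph{level-$i$ clusters}, and the \emph{children}
of such a cluster are the level-$(i-1)$ clusters inside it.
Let $\delta_\T(x,x)=0$, and for $x\ne y$ let $\delta_\T(x,y)=2^i$, where $i$ is
the lowest level at which $x$ and $y$ share a cluster.
Then $\delta_\T$ is a metric and $\delta_\T\ge\delta$.

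\begin{theorem}[Fakcharoenphol, Rao, and Talwar~\cite{FRT}; see
Apx.~\ref{apx:frt}]\label{thm:frt}
One can sample a hierarchy $\T$ of $\M$ such that
$\E[\delta_\T(x,y)]\le8H_n\,\delta(x,y)$ for all $x,y\in V$.
\end{theorem}

\paragraph{Hubs.}
Each cluster has one of its points as its \emph{hub}.
For a level-$0$ cluster there is no choice.
Every other cluster inherits the hub of a child with the most points, ties
being broken arbitrarily.
Let $\hub_i(x)$ be the hub of the level-$i$ cluster containing $x$, and let
$J(x)=\{1\le i\le L:\hub_i(x)\ne\hub_{i-1}(x)\}$.

\begin{observation}\label{obs:hub}
For every $x\in V$ and all levels $i,j$, we have
$\hub_j(\hub_i(x))=\hub_{\max\{i,j\}}(x)$.
Moreover, $|J(x)|\le\lg n$.
\end{observation}
\begin{proof}
If $j\ge i$, then $\hub_i(x)$ and $x$ lie in the same level-$j$ cluster.
The case $j<i$ holds because the hub of a cluster is also the hub of every
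lower cluster that contains it.
If $i\in J(x)$, then the level-$(i-1)$ cluster of $x$ has a sibling at least as
large, so the cluster of $x$ at least doubles in size from level $i-1$ to
level $i$.
\end{proof}

\section{An online MPMD algorithm}\label{sec:alg}

The \emph{timetable algorithm} $\A$ makes all its random choices before the
first request arrives.
It samples a hierarchy $\T$ from Thm.~\ref{thm:frt} and then a uniform shift
$\theta\in[0,2^L)$.
For $i=1,\dots,L$, it schedules an \emph{$i$-sweep} at every time in
$\theta+2^i\mathbb{Z}$.

\paragraph{The matching policy.}
An \emph{event} is an arrival or a sweep.
Simultaneous events are handled one by one: arrivals first, then sweeps in
increasing order of level.
\begin{enumerate}
\item When a request arrives, place a \emph{token} for it at its location.
\item In an $i$-sweep, move every token from its current point $x$ to
$\hub_i(x)$.
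\item After each event, while some point holds the tokens of two unmatched
requests, match these two requests.
\end{enumerate}
Tokens are only bookkeeping: a match is paid for according to the original
locations.
The first $L$-sweep after the last arrival gathers all tokens at one point, so
all requests get matched.

\begin{spotlight}
Tokens stay in play after their requests are matched.
This has no effect on the output, but it makes the route of each token
independent of the rest of the input.
Two tokens that meet travel together forever.
\end{spotlight}

\section{Analyzing the timetable algorithm}\label{sec:analysis}

Fix a request set $R$ and an offline algorithm $\A^*$.
Let $M^*$ be the perfect matching of $R$ that $\A^*$ produces, and let
$\cost^s_{\A^*}(R,\T)$ be its space cost measured in $\delta_\T$.

\begin{theorem}\label{thm:main}
For every fixed hierarchy $\T$ of $\M$,
\[
\E_\theta[\cost_{\A}(R,\M)]\le
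6\,\cost^s_{\A^*}(R,\T)+(1+7\lg n)\,\cost^t_{\A^*}(R).
\]
\end{theorem}

Averaging over $\T$ with Thm.~\ref{thm:frt} bounds the first term by
$48H_n\,\cost^s_{\A^*}(R,\M)$.
Since $1+7\lg n\le48H_n$, this gives the promised result.

\begin{corollary}
The timetable algorithm is $48H_n$-competitive, with no additive term.
In particular, it is $O(\log^2n+\log\Delta)$-competitive.
\end{corollary}

If $\M$ is an ultrametric, as are the tree metric spaces of~\cite{EKW}, then no
embedding is needed.
The classes of the relations $\delta(x,y)\le2^i$ form a hierarchy with
$\delta_\T\le2\delta$, so the coefficients of the offline space and time costs
become $12$ and $1+7\lg n$.
On a binary tree of height $h\ge\lg n$ with separation parameter
$1<\alpha\le2$, these are within the coefficients $O(1/(\alpha-1))$ and $O(h)$
of~\cite[Thm.~4.1]{EKW}.

To prove Thm.~\ref{thm:main}, let every token \emph{pay} $1$ per unit of time
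from its creation on, and $\delta_\T(x,y)$ for a move from $x$ to $y$.
The \emph{meeting cost} $\mu(\rho,\rho')$ is the total paid by the tokens of
$\rho$ and $\rho'$ up to and including the event at which they first share a
point.
It does not depend on any other request.

\subsection{From many requests to two}

\begin{lemma}\label{lem:reduce}
For every $\theta$, we have
$\cost_{\A}(R,\M)\le\sum_{\{\rho,\rho'\}\in M^*}\mu(\rho,\rho')$.
\end{lemma}
\begin{proof}
Call a token \emph{active} until $\A$ matches its request, and \emph{lonely}
until it meets the token of its partner in $M^*$.
The payment for a move counts under the status the token had just before it.
The right-hand side is exactly the total paid by lonely tokens.
The left-hand side is at most the total paid by active tokens.
Indeed, they pay for all the waiting, and two tokens matched by $\A$ have
traveled to a common point, which by the triangle inequality and
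$\delta_\T\ge\delta$ covers the space cost of the match.

Now consider any point once an event and its matches have been handled.
All tokens at this point pay the same amount up to and including the next
event, so it suffices to show that there are at least as many lonely tokens
here as active ones.
There is at most one active token.
If there is one, then the number of tokens here is odd, because inactive tokens
travel in the pairs formed by $\A$.
Tokens that are not lonely also travel in pairs, those of $M^*$.
Hence some token here is lonely.
\end{proof}

\subsection{Two requests}

\begin{spotlight}
A short gap between two arrivals may let the earlier token leave on a long
trip.
But a trip of length $2^i$ is offered only once per $2^i$ time units, so its
expected contribution is at most the gap, and a token makes at most $\lg n$
trips.
\end{spotlight}

\begin{lemma}\label{lem:two}
If $\rho$ arrives at $x$ at time $t$ and $\rho'$ arrives at $y$ at time
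$t'\ge t$, then
\[
\E_\theta[\mu(\rho,\rho')]\le6\,\delta_\T(x,y)+(1+7\lg n)(t'-t).
\]
\end{lemma}
\begin{proof}
Every $i$-sweep with $i\ge2$ directly follows a simultaneous $(i-1)$-sweep.
So by Obs.~\ref{obs:hub}, if a token is at a point $p$ at some time, before the
sweeps of that time, then its remaining moves are the following: for each
$i\in J(p)$, the next $i$-sweep takes it from $\hub_{i-1}(p)$ to $\hub_i(p)$,
at a price of at most $2^i$.

Let $D$ be the amount that the token of $\rho$ pays for moves during $[t,t')$.
Since $\theta$ is uniform modulo $2^i$, this interval contains an $i$-sweep with
probability at most $(t'-t)/2^i$.
Therefore
\[
\E_\theta[D]\le\sum_{i\in J(x)}2^i\cdot\frac{t'-t}{2^i}\le(t'-t)\lg n.
\]

When $\rho'$ arrives, the token of $\rho$ is at a point $z$ with
$\delta_\T(z,y)\le D+\delta_\T(x,y)$.
If $z=y$, the tokens have met.
Otherwise, write $\delta_\T(z,y)=2^j$.
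They then meet no later than the next $j$-sweep, which leaves both at
$\hub_j(z)=\hub_j(y)$.
By then each has paid at most $2^j$ more for time and $2+4+\dots+2^j<2\cdot2^j$
more for moves.
In both cases,
\[
\mu(\rho,\rho')\le(t'-t)+D+6\,\delta_\T(z,y)\le(t'-t)+7D+6\,\delta_\T(x,y),
\]
and we take expectations.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Apply Lem.~\ref{lem:two} to each term in Lem.~\ref{lem:reduce}, and note that
$\A^*$ pays a time cost of at least $|t(\rho)-t(\rho')|$ for each
$\{\rho,\rho'\}\in M^*$.
\end{proof}

\appendix
\begin{center}\textbf{\large APPENDIX}\end{center}

\section{Probabilistic embedding in hierarchies}\label{apx:frt}

This proof of Thm.~\ref{thm:frt} is the argument of~\cite{FRT}, which builds on
the random partitions of~\cite{CKR}.

Choose $L$ so that all distances are at most $2^{L-2}$.
Independently draw a uniformly random order of $V$ and, for $0\le i\le L$, a
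radius $r_i$ uniform in $I_i=[2^{i-2},2^{i-1})$.
Let $c_i(x)$ be the first point in the order at distance at most $r_i$ from $x$.
Put $x$ and $y$ in the same level-$i$ cluster if $c_j(x)=c_j(y)$ for all
$i\le j\le L$.
These partitions are nested, the level-$i$ clusters have diameter at most
$2r_i<2^i$, and $c_L$ is constant, so we have a hierarchy.

Fix $x\ne y$.
List the points as $z_1,\dots,z_n$ in nondecreasing order of distance from
$\{x,y\}$, and let $a_k\le b_k$ be the distances from $z_k$ to the nearer and
the farther of $x,y$.
Then $b_k-a_k\le\delta(x,y)$.
Suppose that $c_i(x)\ne c_i(y)$, and let $z_k$ be whichever of these two points
comes first in the random order.
Then $a_k\le r_i<b_k$.
Moreover, $z_k$ precedes $z_1,\dots,z_{k-1}$, since each of them is within $r_i$
of $x$ or $y$.
For a given $k$, this last event has probability $1/k$ and is independent of
$r_i$.
As $\delta_\T(x,y)=2^{i+1}$ for the largest $i$ with $c_i(x)\ne c_i(y)$, and the
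intervals $I_i$ are disjoint,
\[
\E[\delta_\T(x,y)]
\le\sum_{i=0}^L2^{i+1}\sum_{k=1}^n\frac{\Prob(a_k\le r_i<b_k)}{k}
=\sum_{k=1}^n\frac8k\sum_{i=0}^L\bigl|[a_k,b_k)\cap I_i\bigr|
\le8H_n\,\delta(x,y).
\]

\section{The original stilt-walker algorithm}\label{apx:stilt}

This appendix is independent of the rest of the paper.
It proves~\cite[Thm.~4.1]{EKW} for the algorithm named there.
The argument carries the approach of Ashlagi et al.~\cite{Ashlagi} over from
surpluses to parities, and we claim no novelty for the method.

Let $T$ be a full binary tree of height $h$, and write $p(u)$ for the parent of
$u$.
The vertex weights $w$ vanish at the leaves, are positive elsewhere, and satisfy
$w(p(u))\ge\alpha w(u)$ with $\alpha>1$.
The points of $\M$ are the leaves, and the distance between two of them is the
weight of their least common ancestor.
A vertex is \emph{odd} for an algorithm if its subtree currently holds an odd
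number of that algorithm's unmatched requests.

The stilt-walker $\SW$ matches requests at the same leaf immediately.
An odd internal vertex has exactly one odd child, so descending from an odd
vertex through odd vertices leads to a unique unmatched request.
If both children of $v$ are odd, the two requests reached from them form a
\emph{candidate pair}, which $\SW$ matches at exponential rate $1/w(v)$.
Ascending instead, we see that every unmatched request is in exactly one
candidate pair, except for a single request when the root is odd.

\begin{proposition}
For every request set $R$ and offline algorithm $\A^*$,
\[
\E[\cost_{\SW}(R,\M)]\le
\frac{3\alpha}{\alpha-1}\,\cost^s_{\A^*}(R,\M)+(3h+1)\,\cost^t_{\A^*}(R).
\]
\end{proposition}
\begin{proof}
We use the standard fact that the expected number of jumps of a given kind in a
finite-state Markov jump process is the expected time integral of their rate.
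A candidate pair accrues time cost at rate $2$ and expected space cost at
rate $1$.
When the root is odd, $\A^*$ also has a waiting request.
Hence
\begin{equation}\label{eq:sw}
\E[\cost_{\SW}]\le3\,\E[\cost^s_{\SW}]+\cost^t_{\A^*}.
\end{equation}

Fix a non-root vertex $u$.
A pair \emph{crosses} $u$ if exactly one of its requests is in the subtree of
$u$.
Let $N_u$ and $N^*_u$ count the crossing matches of $\SW$ and $\A^*$.
Let $\tau_u$ be the total time during which $u$ is odd for $\A^*$, and let $B_u$
count the crossing matches that $\SW$ makes during this time.
At most one candidate pair crosses $u$ at any moment.
If one does, then $u$ is odd for $\SW$ and the rate of the pair is at most
$1/w(p(u))$.
Thus $\E[B_u]\le\tau_u/w(p(u))$.

The two algorithms initially agree on the parity of $u$, and they switch between
agreement and disagreement exactly when one of them makes a crossing match.
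Each of the $N_u-B_u$ crossing matches of $\SW$ not counted by $B_u$ ends a
disagreement.
That disagreement was started by a match counted by $B_u$ or $N^*_u$.
So $N_u-B_u\le B_u+N^*_u$, and therefore
$\E[N_u]\le N^*_u+2\tau_u/w(p(u))$.

For a pair at distance $d$, the sum of $w(p(u))$ over the vertices $u$ that it
crosses lies between $2d$ and $2d\alpha/(\alpha-1)$.
Also $\sum_u\tau_u\le h\cdot\cost^t_{\A^*}$, since a leaf belongs to the
subtrees of at most $h$ non-root vertices.
It follows that
\[
\E[\cost^s_{\SW}]\le\frac12\sum_uw(p(u))\,\E[N_u]
\le\frac{\alpha}{\alpha-1}\,\cost^s_{\A^*}+h\cdot\cost^t_{\A^*},
\]
which together with~\eqref{eq:sw} proves the proposition.
\end{proof}

\end{document}
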